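\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Kx}{K_{\rm x}}
\newcommand{\Lx}{\Lambda_{\rm x}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\centerline{\bf A short proof of the oracle inequality for the exp-Lasso}

\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} The exp-Lasso estimates the coefficients and the noise level of a sparse linear model with log-concave noise. Van de Geer, Sardy and van Cutsem showed that it satisfies an oracle inequality for tuning parameters down to the detection edge. We give an elementary proof. The Taylor remainder of the loss is bounded from below one observation at a time, after which only a single random matrix with bounded entries has to be controlled. The argument needs neither empirical process theory nor localization. It also asks less of the noise density, and covers every Subbotin distribution with shape parameter larger than one.

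{\it MSC2020 Subject Classification} 62J07

{\it Keywords and Phrases} detection edge, exp-Lasso, log-concave noise, oracle inequality, restricted strong convexity

\section{Introduction}

We consider observations
$$ y_i = x_i\beta^* + \sigma^*\xi_i , \quad i=1,\ldots,n , $$
with given row vectors $x_i\in\R^p$ and i.i.d.\ errors $\xi_i$ having a known log-concave density $f={\rm e}^{-l}$. The sparse vector $\beta^*\in\R^p$ and the scale $\sigma^*>0$ are to be estimated. The exp-Lasso $(\hat\beta,\hat\sigma)$ of \citet{GSC25} minimizes, over $\beta\in\R^p$ and $\sigma>0$,
\begin{equation}\label{criterion.equation}
L_n(\beta,\sigma) := \sigma\exp\biggl[\frac1n\sum_{i=1}^n l\Bigl(\frac{y_i-x_i\beta}{\sigma}\Bigr)\biggr] + \lambda\|\beta\|_1 .
\end{equation}
The first term is the exponential of the average minus-log-likelihood. For Gaussian $f$ one recovers the square root Lasso (\citealp{BCW11}; \citealp{SZ12}), and as in that case $\lambda$ can be chosen without knowing $\sigma^*$. The methodology is developed further in \citet{SCG26}.

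The main result of \citet{GSC25}, their Theorem 2.1, is an oracle inequality in which $\lambda$ may exceed a quantile of the maximal score by a factor tending to one. This regime is called the detection edge. Their proof, the only one we know of, moves to a convex combination of estimator and truth in order to work in a small $\ell_1$-ball. There it expands the theoretical risk, and controls the empirical process of the gradients by symmetrization, contraction and Massart's concentration inequality. Two cases are then treated separately, and finally the localization is undone.

Our aim is to show that these steps can be left out. Once the linear term of the loss has been split off, one only needs a {\it lower} bound for the remainder. By convexity, every observation contributes a non-negative amount to it. We may therefore discard all observations except those whose error falls in a fixed bounded set on which $l$ is curved. For those we keep, the remainder at an increment $v$ is at least a multiple of $v^2/(1+|v|)$, for {\it all} $v\in\R$. The numerators add up to a quadratic form, whose matrix is handled by Hoeffding's inequality. The denominator produces an error of the same size as the one from that matrix, and the two are absorbed together.

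The ingredients have a history. Our basic inequality uses the parametrization and the tangent line bound for the exponential from \citet[Section 7.2]{GSC25}. For Gaussian likelihoods, dividing the coefficients by $\sigma$ appears in \citet{SBG10}. The treatment of the penalty is the usual one (\citealp{BRT09}). Lower bounds for the empirical Taylor remainder are known as restricted strong convexity (\citealp{NRWY12}). Obtaining them from the observations with small errors is familiar for Huber-type losses, see \citet{Loh17} and, closest to our fixed bounded design, \citet[Lemma 1]{SZF20}. Global bounds with a factor like $1/(1+|v|)$ occur in the self-concordant analysis of logistic loss (\citealp{Bach10}; \citealp{FACF20}). Comparing Gram matrices entry by entry is as in \citet{GB09} and \citet[Lemma 7.4]{GSC25}. What we add is the observation that such a global bound holds on a set of positive probability under a very weak condition on $f$, and that it takes care of coefficients and scale together, up to the detection edge.

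\subsection{Organization of the paper}

Section \ref{main.section} states the theorem and compares it with the original. Section \ref{unpenalized.section} allows for unpenalized coefficients, and Section \ref{examples.section} has two examples. The proof is in Section \ref{proof.section} and does not depend on these two sections. We do not revisit the results of \citet{GSC25} on variable selection and efficiency.

\subsection{Some notation}

Put
$$ r := \sqrt{\log p/n}, \qquad \hat\Sigma := \frac1n\sum_{i=1}^n x_i^Tx_i , \qquad S^* := \{j:\ \beta_j^*\neq0\}, \qquad s^*:=|S^*| . $$
The restriction of a vector $b$ to a set $S$ of indices is $b_S$. For vectors and matrices alike, $\|\cdot\|_\infty$ is the largest absolute entry, so that $|\theta^T G\theta|\le\|G\|_\infty\|\theta\|_1^2$. Dots denote derivatives. Limits are for $n\to\infty$. The density $f$ and all quantities called constants do not depend on $n$, while everything else may. We write $u\asymp v$ if $u={\cal O}(v)$ and $v={\cal O}(u)$.

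\section{Main result}\label{main.section}

We impose two conditions on the noise and one on the design. Let $\xi$ have density $f$.

\begin{condition}\label{f.condition}
The density $f$ is positive on $\R$, and $l=-\log f$ is convex and differentiable. The variables $l(\xi)$, $\dot l(\xi)^2$ and $\xi^2\dot l(\xi)^2$ are integrable.
\end{condition}

\begin{condition}\label{curved.condition}
On some set of positive Lebesgue measure, $\ddot l$ exists and is positive.
\end{condition}

\begin{condition}\label{design.condition}
We have $p\to\infty$ and $r\to0$. The $x_i$ are non-random, with $\max_{i,j}|x_{i,j}|\le\Kx$ for some $\Kx\ge1$. There is a symmetric matrix $\Sigma$ with smallest eigenvalue $\Lx^2>0$ such that $\|\hat\Sigma-\Sigma\|_\infty={\cal O}(\Kx^2r)$.
\end{condition}

The tuning parameter is calibrated by the distribution function $F$ of
$$ \lambda^* := a_n\biggl\|\frac1n\sum_{i=1}^n\dot l(\xi_i)x_i\biggr\|_\infty , \qquad\text{where}\quad a_n := \exp\biggl[\frac1n\sum_{i=1}^n l(\xi_i)\biggr] . $$

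\begin{theorem}\label{main.theorem}
Assume Conditions \ref{f.condition}, \ref{curved.condition} and \ref{design.condition}. Let $0<\alpha\le1/2$, $0<\eta<1$ and $s_{\max}\ge\max\{s^*,1\}$, and suppose that
\begin{equation}\label{sparsity.equation}
\frac{s_{\max}\,r\Kx^2}{\eta^2\Lx^2}\to0 .
\end{equation}
Let $\lambda\asymp r$ satisfy $\lambda\ge F^{-1}(1-\alpha)/(1-\eta)$. Then there is a constant $C$ such that, with probability at least $1-\alpha-o(1)$, the criterion (\ref{criterion.equation}) attains its minimum and every minimizer obeys
\begin{equation}\label{l2.equation}
\frac{(\hat\beta-\beta^*)^T\hat\Sigma(\hat\beta-\beta^*)+\Lx^2\|\hat\beta-\beta^*\|_2^2+(\hat\sigma-\sigma^*)^2}{\sigma^{*2}}
\le C\lambda^2\Bigl(\frac{s^*}{\Lx^2}+1\Bigr)
\end{equation}
and
\begin{equation}\label{l1.equation}
\frac{\|\hat\beta-\beta^*\|_1}{\sigma^*}\le\frac{C\lambda}{\eta}\Bigl(\frac{s^*}{\Lx^2}+1\Bigr) .
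\end{equation}
\end{theorem}

The detection edge is the case $\lambda=F^{-1}(1-\alpha)/(1-\eta)$ with $\eta\to0$.

\begin{remark}{\rm
The hypotheses of Theorem 2.1 in \citet{GSC25} imply ours. Only Condition \ref{curved.condition} is not on their list. Their Condition 2.3 makes $\dot l$ locally Lipschitz, so $\dot l$ is an integral of $\ddot l$, which exists and is non-negative almost everywhere. If $\ddot l$ vanished almost everywhere, $l$ would be affine and $f$ would not be integrable. So Condition \ref{curved.condition} holds. We do not use their moment conditions on the Lipschitz constant, their Condition 2.4 on the Hessian of the theoretical risk, or their lower bound on $1-\eta$.}
\end{remark}

\begin{remark}\label{misprint.remark}{\rm
The three terms in (\ref{l2.equation}), together with (\ref{l1.equation}), give the four conclusions of that theorem, with one misprint corrected. Our $\ell_2$-bound is
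$$ \|\hat\beta-\beta^*\|_2^2/\sigma^{*2}={\cal O}(\lambda^2s^*/\Lx^4+\lambda^2/\Lx^2), $$
which is also the bound their proof arrives at (their Corollary 7.1). Their Theorem 2.1 instead displays $\|\hat\beta-\beta^*\|_2^2={\cal O}(\lambda^2s^*/\Lx^2+\lambda^2/\Lx)$. This follows from our bound when $\sigma^*$ and $1/\Lx$ are bounded. Otherwise it can be false, see Subsection \ref{hadamard.section}.}
\end{remark}

\section{Coefficients without penalty}\label{unpenalized.section}

Suppose that the coefficients in a set $J$, an intercept for instance, are left out of the penalty. The penalty enters our estimates only through the triangle inequality in (\ref{basic.equation}) below. That step remains valid with $S^*\cup J$ in place of $S^*$. Thus we also recover Corollary 3.1 of \citet{GSC25}.

\begin{corollary}
Theorem \ref{main.theorem} holds for the penalty $\lambda\sum_{j\notin J}|\beta_j|$ if $s^*$ is replaced by $|S^*\cup J|$ throughout.
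\end{corollary}

\section{Examples}\label{examples.section}

\subsection{Subbotin noise}

Let $l(z)=|z|^q/q$ up to an additive constant, with $q>1$. Then $\ddot l>0$ outside the origin, and Conditions \ref{f.condition} and \ref{curved.condition} hold. For $q<2$ the function $\dot l$ is not Lipschitz near zero, and for this reason \citet[Section 6.3.2]{GSC25} keep $\lambda$ away from the detection edge. Theorem \ref{main.theorem} shows that this precaution is not needed for the oracle inequality. The Laplace case $q=1$ is outside the scope of both theorems.

\subsection{A design with one short column}\label{hadamard.section}

This example justifies the correction in Remark \ref{misprint.remark}. Let the noise be standard Gaussian and let $p=n$ be a power of two. The design matrix $X$ is a Hadamard matrix with its first column multiplied by $\Lx=1/\log n$. Take $\Sigma=\hat\Sigma={\rm diag}(\Lx^2,1,\ldots,1)$, $\Kx=s_{\max}=1$, $\alpha=1/4$, $\eta=1/2$, $\lambda=2F^{-1}(3/4)$ and
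$$ \beta^*=\sigma^*(r/\Lx^2,0,\ldots,0)^T . $$
The coordinates of $n^{-1/2}\sum_i\xi_ix_i$ are independent Gaussians. With $c_0:=\sqrt{2\pi{\rm e}}$ we therefore have $\lambda^*/r\to\sqrt2c_0$ in probability, and $\lambda/r\to2\sqrt2c_0$. All hypotheses of both theorems hold.

Minimizing (\ref{criterion.equation}) over $\sigma$ leaves the convex function $c_0\|y-X\beta\|_2/\sqrt n+\lambda\|\beta\|_1$. In probability, $\|y\|_2/(\sigma^*\sqrt n)\to1$ and $\|X^Ty/n\|_\infty/(\sigma^*r)\to\sqrt2$. So the gradient of the first term at $\beta=0$ has $\ell_\infty$-norm $(1/2+o_\PP(1))\lambda$. With probability tending to one, then, $\hat\beta=0$ and
$$ \|\hat\beta-\beta^*\|_2^2\asymp\sigma^{*2}\lambda^2/\Lx^4 . $$
Both the factor $\sigma^{*2}$ and the fourth power of $\Lx$ are therefore necessary.

\section{Proof of Theorem \ref{main.theorem}}\label{proof.section}

The hypotheses of the theorem are in force throughout this section. The Taylor remainder of $l$ is
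$$ B(z,v):=l(z+v)-l(z)-\dot l(z)v\ \ge0 . $$
For $(b,t)\in\R^p\times\R$ we put $v_i:=t\xi_i-x_ib$ and
$$ D:=\frac1n\sum_{i=1}^nB(\xi_i,v_i), \qquad N:=\bigl(b^T\hat\Sigma b+\Lx^2\|b\|_2^2+t^2\bigr)^{1/2}, \qquad W:=\Kx\|b\|_1+|t| . $$
We shall bound $D$ and $W$ in terms of $N$, and then $N$ in terms of $D$ and $W$.

\subsection{The basic inequality}

The counterpart of $\lambda^*$ for the scale parameter is
$$ \epsilon_n:=a_n\biggl|\frac1n\sum_{i=1}^n\xi_i\dot l(\xi_i)-1\biggr| . $$

\begin{lemma}\label{basic.lemma}
Suppose that $\lambda^*\le(1-\eta)\lambda$ and $L_n(\beta,\sigma)\le L_n(\beta^*,\sigma^*)$. Then, for $b=(\beta-\beta^*)/\sigma$ and $t=\sigma^*/\sigma-1$,
$$ a_nD+\eta\lambda\|b\|_1\le\lambda\mu N , \qquad\text{where}\quad \mu:=\frac{2\sqrt{s^*}}{\Lx}+\frac{\epsilon_n}{\lambda} . $$
\end{lemma}

{\bf Proof of Lemma \ref{basic.lemma}.}
We have $(y_i-x_i\beta)/\sigma=\xi_i+v_i$. Let $\Delta:=\frac1n\sum_i\{l(\xi_i+v_i)-l(\xi_i)\}$. Dividing $L_n(\beta,\sigma)\le L_n(\beta^*,\sigma^*)$ by $\sigma$ and using the triangle inequality gives
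\begin{equation}\label{basic.equation}
a_n({\rm e}^\Delta-1-t)\le\lambda\,\frac{\|\beta^*\|_1-\|\beta\|_1}{\sigma}\le2\lambda\|b_{S^*}\|_1-\lambda\|b\|_1 .
\end{equation}
Since ${\rm e}^\Delta-1\ge\Delta=D+\frac1n\sum_i\dot l(\xi_i)(t\xi_i-x_ib)$, the left side is at least $a_nD-\epsilon_n|t|-\lambda^*\|b\|_1$. Hence
$$ a_nD+\eta\lambda\|b\|_1\le2\lambda\|b_{S^*}\|_1+\epsilon_n|t| . $$
Now use $\|b_{S^*}\|_1\le\sqrt{s^*}\|b\|_2\le\sqrt{s^*}N/\Lx$ and $|t|\le N$. \eop

\subsection{Curvature}

\begin{lemma}\label{curvature.lemma}
There is a constant $C_1$ such that, with probability tending to one,
\begin{equation}\label{curvature.equation}
N^2\le C_1\bigl\{(1+W)D+rW^2\bigr\}\qquad\text{for all }(b,t)\in\R^p\times\R .
\end{equation}
\end{lemma}

{\bf Proof of Lemma \ref{curvature.lemma}.}
{\it Step 1: a set on which $l$ is curved.} For $m=1,2,\ldots$ let
$$ A_m:=\bigl\{z\in[-m,m]:\ v^2\le m(1+|v|)B(z,v)\ \text{ for all }v\in\R\bigr\} . $$
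These sets are closed, because a differentiable convex function has a continuous derivative. Suppose $\ddot l(z)>0$. Then $B(z,v)/v^2\to\ddot l(z)/2$ as $v\to0$, so for some $0<\delta\le1$ we have $B(z,v)\ge\delta v^2$ whenever $|v|\le\delta$. As $B(z,\cdot)$ is convex and vanishes at zero, it follows that $B(z,v)\ge\delta^2|v|$ whenever $|v|\ge\delta$. Thus $z\in A_m$ for $m\ge\max\{|z|,\delta^{-2}\}$. By Condition \ref{curved.condition} and the positivity of $f$, we can fix $m$ such that $A:=A_m$ has $\PP(\xi\in A)>0$.

If $\xi_i\in A$, then $|v_i|\le mW$. The other observations have $B(\xi_i,v_i)\ge0$. Therefore
\begin{equation}\label{Q.equation}
Q:=\frac1n\sum_{i=1}^n{\bf 1}_A(\xi_i)v_i^2\le m(1+mW)D .
\end{equation}

{\it Step 2: the quadratic form $Q$.} Because $\xi$ has a density, the form $(t,c)\mapsto\EE\,{\bf 1}_A(\xi)(t\xi-c)^2$ on $\R^2$ is positive definite. Let $\kappa>0$ be its smallest eigenvalue. Taking $c=x_ib$ and averaging over $i$ shows that $\EE Q\ge\kappa(t^2+b^T\hat\Sigma b)$ for each fixed $(b,t)$.

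We can write $Q=\theta^TG\theta$, where $\theta:=(t,\Kx b^T)^T$ has $\|\theta\|_1=W$ and
$$ G:=\frac1n\sum_{i=1}^n{\bf 1}_A(\xi_i)\,(\xi_i,-x_i/\Kx)^T(\xi_i,-x_i/\Kx) . $$
Each entry of $G$ is an average of $n$ independent variables with values in $[-m^2,m^2]$. By the inequality of \citet{Hoeffding63}, it differs from its mean by more than $u$ with probability at most $2\exp[-nu^2/(2m^4)]$. So $\|G-\EE G\|_\infty\le3m^2r$, except with probability at most $2(p+1)^2p^{-9/2}\to0$. On this event, for all $(b,t)$,
$$ \kappa(t^2+b^T\hat\Sigma b)\le Q+3m^2rW^2 . $$
Moreover, by Condition \ref{design.condition},
$$ \Lx^2\|b\|_2^2\le b^T\Sigma b\le b^T\hat\Sigma b+{\cal O}(r)W^2 . $$
The last two displays and (\ref{Q.equation}) give (\ref{curvature.equation}). \eop

\subsection{The score for the scale}

By the law of large numbers, $a_n\to a:=\exp[\EE l(\xi)]>0$ in probability.

\begin{lemma}\label{scale.lemma}
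We have $\epsilon_n/\lambda=o_\PP(1)$ and $\epsilon_n/\lambda={\cal O}_\PP(1/\Lx)$.
\end{lemma}

{\bf Proof of Lemma \ref{scale.lemma}.}
A log-concave density decays at least exponentially, and $\dot lf=-\dot f$. Integration by parts thus gives $\EE\dot l(\xi)=0$ and $\EE\xi\dot l(\xi)=1$. By Chebyshev's inequality, $\epsilon_n={\cal O}_\PP(n^{-1/2})$. The first claim follows, since $\sqrt n\lambda\asymp\sqrt{\log p}\to\infty$.

For the second claim we need $\Lx={\cal O}(\sqrt n\lambda)$. This is obvious for bounded $\Lx$, and in general one column of the design suffices. By (\ref{sparsity.equation}) we have $\Kx^2r=o(\Lx^2)$. So $\hat\Sigma_{1,1}\ge\Lx^2/2$ for large $n$, and $\max_ix_{i,1}^2/(n\hat\Sigma_{1,1})=o(1/(nr))\to0$. By Lindeberg's central limit theorem,
$$ Z_n:=a_n(n\hat\Sigma_{1,1})^{-1/2}\sum_{i=1}^n\dot l(\xi_i)x_{i,1} $$
has a non-degenerate normal limit. Since $\lambda^*\ge|Z_n|\Lx/\sqrt{2n}$,
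$$ \PP\bigl(|Z_n|\le\sqrt{2n}\,\lambda/\Lx\bigr)\ge\PP(\lambda^*\le\lambda)\ge1/2 . $$
Hence $\sqrt n\lambda/\Lx$ is bounded away from zero. \eop

\subsection{Combining the lemmas}

{\bf Proof of Theorem \ref{main.theorem}.}
Let $\omega:=1+\Kx\mu/\eta$. Lemma \ref{scale.lemma} gives $\mu={\cal O}_\PP(\sqrt{s_{\max}}/\Lx)$, so (\ref{sparsity.equation}) and $r\to0$ imply $r\omega^2=o_\PP(1)$. As $\lambda\asymp r$ and $\mu\le\omega$, also $\lambda\mu\omega=o_\PP(1)$. Put $C_2:=2C_1/a$. We work on the event where (\ref{curvature.equation}) holds and
$$ \lambda^*\le(1-\eta)\lambda, \qquad a_n\ge a/2, \qquad \epsilon_n\le\lambda, \qquad C_2\lambda\mu\omega+C_1r\omega^2\le1/4 . $$
The first of these inequalities has probability at least $1-\alpha$, and each of the other requirements has probability tending to one.

Take any $(\beta,\sigma)$ with $L_n(\beta,\sigma)\le L_n(\beta^*,\sigma^*)$, and let $(b,t)$ be as in Lemma \ref{basic.lemma}. That lemma yields
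$$ D\le(2/a)\lambda\mu N, \qquad \|b\|_1\le\mu N/\eta, \qquad\text{and hence}\quad W\le\omega N . $$
Inserting this in (\ref{curvature.equation}) gives
$$ N^2\le C_2\lambda\mu N+(C_2\lambda\mu\omega+C_1r\omega^2)N^2\le C_2\lambda\mu N+N^2/4 . $$
Therefore
$$ N\le2C_2\lambda\mu, \qquad \|b\|_1\le2C_2\lambda\mu^2/\eta . $$
In particular $|t|\le N\le2C_2\lambda\mu\omega\le1/2$, so that $2\sigma^*/3\le\sigma\le2\sigma^*$.

Since $\beta-\beta^*=\sigma b$ and $\sigma^*-\sigma=\sigma t$, the left sides of (\ref{l2.equation}) and (\ref{l1.equation}), evaluated at $(\beta,\sigma)$, are at most $4N^2$ and $2\|b\|_1$ respectively. Both bounds now follow from
$$ \mu^2\le(2\sqrt{s^*}/\Lx+1)^2\le5(s^*/\Lx^2+1) . $$
We have also shown that the set $\{L_n\le L_n(\beta^*,\sigma^*)\}$ lies in a compact subset of $\R^p\times(0,\infty)$. As $L_n$ is continuous, it attains its minimum, and every minimizer belongs to this set. \eop

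\begin{thebibliography}{99}

\bibitem[Bach(2010)]{Bach10}
F.~Bach. Self-concordant analysis for logistic regression. {\it Electronic Journal of Statistics}, 4:384--414, 2010.

\bibitem[Belloni et~al.(2011)]{BCW11}
A.~Belloni, V.~Chernozhukov and L.~Wang. Square-root lasso: pivotal recovery of sparse signals via conic programming. {\it Biometrika}, 98:791--806, 2011.

\bibitem[Bickel et~al.(2009)]{BRT09}
P.~J. Bickel, Y.~Ritov and A.~B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. {\it Annals of Statistics}, 37:1705--1732, 2009.

\bibitem[Faury et~al.(2020)]{FACF20}
L.~Faury, M.~Abeille, C.~Calauz\`enes and O.~Fercoq. Improved optimistic algorithms for logistic bandits. arXiv:2002.07530, 2020.

\bibitem[Hoeffding(1963)]{Hoeffding63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. {\it Journal of the American Statistical Association}, 58:13--30, 1963.

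\bibitem[Loh(2017)]{Loh17}
P.-L. Loh. Statistical consistency and asymptotic normality for high-dimensional robust $M$-estimators. {\it Annals of Statistics}, 45:866--896, 2017.

\bibitem[Negahban et~al.(2012)]{NRWY12}
S.~N. Negahban, P.~Ravikumar, M.~J. Wainwright and B.~Yu. A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers. {\it Statistical Science}, 27:538--557, 2012.

\bibitem[Sardy et~al.(2026)]{SCG26}
S.~Sardy, M.~van Cutsem and S.~van de Geer. The pivotal information criterion. arXiv:2603.04172, 2026.

\bibitem[St\"adler et~al.(2010)]{SBG10}
N.~St\"adler, P.~B\"uhlmann and S.~van de Geer. $\ell_1$-penalization for mixture regression models. {\it Test}, 19:209--256, 2010.

\bibitem[Sun et~al.(2020)]{SZF20}
Q.~Sun, W.-X. Zhou and J.~Fan. Adaptive Huber regression. {\it Journal of the American Statistical Association}, 115:254--265, 2020. arXiv:1706.06991.

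\bibitem[Sun and Zhang(2012)]{SZ12}
T.~Sun and C.-H. Zhang. Scaled sparse linear regression. {\it Biometrika}, 99:879--898, 2012.

\bibitem[van de Geer and B\"uhlmann(2009)]{GB09}
S.~van de Geer and P.~B\"uhlmann. On the conditions used to prove oracle results for the Lasso. {\it Electronic Journal of Statistics}, 3:1360--1392, 2009.

\bibitem[van de Geer et~al.(2025)]{GSC25}
S.~van de Geer, S.~Sardy and M.~van Cutsem. A pivotal transform for the high-dimensional location-scale model. arXiv:2512.18705, 2025.

\end{thebibliography}

\end{document}
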